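# An elementary proof of the bounds for the covering number of $U_3(q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Epstein's bounds for the least number of proper subgroups needed to cover $U_3(q)$, $q\ge 7$. Counting fixed points replaces the classification of the subgroups of $U_3(q)$, and Parseval's identity replaces the results on polarity graphs. The argument also raises the second term of the lower bound to order $q^4$ and improves the upper bound in characteristic 3.

## 1. Introduction

The covering number $\sigma(G)$ of a finite noncyclic group $G$ is the least number of proper subgroups whose union is $G$. Throughout, $q\ge7$ is a power of a prime $p$, and
$$G=U_3(q)=\mathrm{PSU}_3(q),\qquad M=\frac{q^3(q+1)^2(q-1)}{3}.$$
To my knowledge, the best previous result is the following.

**Theorem A (Epstein [3]).**
$$M+k(q)\le\sigma(G)\le M+q^4+q^2+1-m(q),$$
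*where $k(q)=1$ if $p=3$, $k(q)=q^3+1$ otherwise, and*
$$m(q)=\begin{cases}q^4/2,&p=2,\\ q^3+2q^2-2q-1,&p=3,\\ jq^4/p,&p=3j\pm1\ge5.\end{cases}$$

Epstein's proof, the only one I know, rests on the classification of the subgroups of $G$ by Mitchell [8] and Hartley [4], and goes through their lists twice. It also uses the triangle-free sets of Mattheus and Pavese [7], a lemma of Ennola [2], and explicit eigenvector computations over $\mathbb F_{q^6}$.

**What is new.** The proof below needs none of these inputs. It uses linear algebra over finite fields, Sylow's theorems, the orbit-counting lemma, and the textbook description of $G$ recalled in §2. It gives the following stronger statement.

**Theorem B.**
$$M+\frac{q^3(q-4)}3<\sigma(G)\le M+q^4+q^2+1-\left\lfloor\frac{p+1}3\right\rfloor\frac{q^4}p .$$

Theorem A follows at once. For the lower bound, $q^3(q-4)/3\ge q^3$. In the upper bound, the subtracted term equals $m(q)$ when $p\ne3$, and for every $p$ it is at least $2q^4/7>q^3+2q^2-2q-1$. Theorem B also shows that $\sigma(G)-M$ has order of magnitude $q^4$, which Theorem A leaves open.

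**Credit.** The division of the elements into three types, the shape of the cover, and the idea of forcing $M$ subgroups into every cover are Epstein's. For $p\neq3$, the point sets in §3 are essentially those of [7], where the case of odd $p$ is credited to Csajbók, Bishnoi and Potukuchi; we verify them differently. The description of Singer subgroups by fields is classical [6]. The statements of Lemmas 2 and 3 are known consequences of [4, 8], and the point here is to prove them directly. The coset argument in Lemma 3 is in the spirit of the involution counting of Brauer and Fowler [1].

## 2. The group and its elements

Put
$$d=\gcd(3,q+1),\qquad t=\frac{q^2-q+1}{d},\qquad \kappa=\frac{q^2-1}{d}.$$
The odd number $q^2-q+1=(q+1)(q-2)+3$ is prime to 3 if $d=1$, and is $3$ modulo $9$ if $d=3$. Modulo $t$ we have $q^3\equiv-1$, $(q+1)^2\equiv3q$ and $q-1\equiv q^2$, so $3M\equiv 3$. Thus
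$$\gcd(t,6)=1,\qquad M\equiv1\pmod t. \tag{1}$$
Also $t>2q$, since $q\ge7$.

### Standard facts

See [5, §II.10] for the following. Let $F=\mathbb F_{q^2}$ and $\bar x=x^q$. Give $F^3$ the Hermitian form
$$f(v,w)=v_1\bar w_3+v_3\bar w_1-v_2\bar w_2 .$$
The group $G$ has order $3Mt$ and has two orbits on the points of the projective plane over $F$. One is the set $\Omega$ of $q^3+1$ isotropic points, on which $G$ is 2-transitive. The other consists of the $q^2(q^2-q+1)$ nonisotropic points. If $R$ is nonisotropic, the line $R^\perp$ has $q^2-q$ nonisotropic points. A *triangle* will mean a set of three mutually orthogonal nonisotropic points.

Write $\infty=[1,0,0]$ and $(x,y)=[y,x,1]$. Then $\Omega$ consists of $\infty$ and the points $(x,y)$ with $y+\bar y=x\bar x$. The stabilizer $B$ of $\infty$ has order $q^3\kappa$ and consists of the maps
$$(x,y)\mapsto(\lambda x+a,\ \lambda\bar\lambda y+\lambda\bar a x+b),\qquad \lambda^\kappa=1,\quad b+\bar b=a\bar a. \tag{2}$$
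The kernel $U$ of the homomorphism $\lambda:B\to F^*$ has order $q^3$ and acts regularly on $\Omega\setminus\{\infty\}$.

By 2-transitivity, a nonidentity element fixing two points of $\Omega$ is conjugate to a map $(x,y)\mapsto(\lambda x,\lambda\bar\lambda y)$ with $\lambda\ne1$. There are two cases.

- If $\lambda\bar\lambda\ne1$, it fixes exactly two points of $\Omega$.
- If $\lambda\bar\lambda=1$, it fixes a line pointwise, fixes exactly $q+1$ points of $\Omega$, and has order dividing $q+1$. We call it a *homology*.

A homology in $B$ can be brought to this form by conjugating within $B$, so its own parameter satisfies $\lambda\bar\lambda=1\ne\lambda$. There are $(q+1)/d-1$ such values with $\lambda^\kappa=1$.

### Elements with no fixed point in $\Omega$

Call $g\in G$ *triangular* if it fixes a point of the plane but no point of $\Omega$. Call it a *Singer element* if it fixes no point of the plane.

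**Lemma 1.**

(a) *A triangular element fixes each vertex of some triangle.*

(b) *The Singer elements are the nonidentity elements of $M$ conjugate cyclic subgroups of order $t$, the Singer subgroups. Any two of these meet trivially.*

(c) *If $T$ is a Singer subgroup, then $|N_G(T):T|=3$, and no nonidentity element of $T$ normalizes another Singer subgroup. Hence $|H:N_H(T)|\equiv1\pmod t$ whenever $T\le H\le G$.*

*Proof.* Let $g$ be an isometry, with no eigenvector, of a nondegenerate subspace $W$ of dimension $m\in\{2,3\}$. Its characteristic polynomial is irreducible, so $E=F[g]$ is a field of order $q^{2m}$ and is its own centralizer in $\operatorname{End}W$. The adjoint map sends $g$ to $g^{-1}$ and each scalar $\alpha$ to $\bar\alpha$. It therefore induces the automorphism of order two of $E$, namely $x\mapsto x^{q^m}$. As it is nontrivial on $F$, we must have $m=3$.

Consequently a triangular element fixing $R$ also fixes a point $R'$ of $R^\perp$, and hence fixes $R^\perp\cap R'^\perp$. This proves (a).

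Now lift a Singer element to $g\in \mathrm{SU}_3(q)$, and let $E=F[g]$. The group
$$E\cap \mathrm{SU}_3(q)=\{x\in E: x^{q^3+1}=1=x^{1+q^2+q^4}\}$$
is cyclic of order $q^2-q+1$. Its image $T$ in $G$ has order $t$; these images are the Singer subgroups. Every nonscalar element of $E$ generates $E$ over $F$, and so has no eigenvector. Thus $T\setminus\{1\}$ consists of Singer elements, and distinct Singer subgroups meet trivially.

Let $\ell$ be a prime dividing $t$. By (1), $t$ is prime to $|G|/t$. Since $t$ divides both orbit lengths, an element of order $\ell$ fixes no point, so Singer subgroups exist. Each contains a Sylow $\ell$-subgroup of $G$, so they are all conjugate.

The group $N_G(T)/T$ embeds in $\operatorname{Gal}(E/F)$, which has order 3. If $1\ne g\in T$ normalizes a Singer subgroup $T'$, then $1\ne g^3\in T\cap T'$, so $T'=T$. Hence $T$ permutes the other Singer subgroups in orbits of length $t$, which gives the congruence in (c). Finally, $|G:N_G(T)|$ is $M$ or $3M$, and the congruence together with (1) shows that it is $M$. ∎

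## 3. The upper bound

Let $S$ be a set of nonisotropic points containing no triangle. By Lemma 1, the Singer subgroups and the stabilizers of the points outside $S$ cover $G$. Hence
$$\sigma(G)\le M+q^4+q^2+1-|S|.$$

To construct $S$, fix a vector $v_0$ and give each nonisotropic point $R=[v]$ the weight
$$w(R)=\frac{f(v_0,v)f(v,v_0)}{f(v,v)}\in\mathbb F_q .$$
Expanding $v_0$ in an orthogonal basis gives Parseval's identity: for every triangle,
$$w(R_1)+w(R_2)+w(R_3)=f(v_0,v_0). \tag{3}$$
Fix an $\mathbb F_p$-linear map $\varphi:\mathbb F_q\to\mathbb F_p$ with $\varphi(1)=1$.

**Case $p\ne3$.** Take $v_0=(1,0,0)$, so that $f(v_0,v_0)=0$. A nonisotropic point $[y,x,1]$ has weight $1/(y+\bar y-x\bar x)$, so each nonzero weight occurs $q^3$ times. Let $S$ consist of the points $R$ for which $\varphi(w(R))$ is represented by an integer strictly between $p/3$ and $2p/3$. A sum of three such integers lies strictly between $p$ and $2p$, so $S$ contains no triangle by (3). There are $\lfloor(p+1)/3\rfloor$ such integers, so $|S|=\lfloor(p+1)/3\rfloor q^4/p$.

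**Case $p=3$.** Take $v_0=(0,1,0)$, so that $f(v_0,v_0)=-1$, and let $S=\{R:\varphi(w(R))=-1\}$. Three equal elements of $\mathbb F_3$ sum to zero, so $S$ contains no triangle by (3). A nonisotropic point $[y,1,z]$ has weight $1/(y\bar z+z\bar y-1)$. Each nonzero weight occurs $q^3-q$ times with $z\ne0$, and the weight $-1$ occurs $q^2$ more times with $z=0$. Thus $|S|=(q/3)(q^3-q)+q^2>q^4/3$.

This proves the upper bound of Theorem B.

## 4. Subgroups containing a Singer subgroup

In this section $T$ is a Singer subgroup.

**Lemma 2.** *If $N_G(T)\le H\le G$ and $H$ is transitive on $\Omega$, then $H=G$.*

*Proof.* Write $|H\cap B|=uc$, where $u=|H\cap U|$ divides $q^3$ and $c$ divides $\kappa$. Both $u$ and $c$ are prime to $t$. By transitivity and Lemma 1,
$$\frac{q^3\kappa}{uc}=|G:H|=\frac{M}{|H:N_G(T)|}\equiv1\pmod t. \tag{4}$$
Put $\varepsilon=\kappa-t=(q-2)/d$.

*Suppose $u>q^2$,* and put $u'=q^3/u<q$. By (4), $c\equiv u'\varepsilon\pmod t$, where $0<u'\varepsilon<t$. We cannot have $c=u'\varepsilon$, since then $\varepsilon\mid\kappa$, which gives $q-2\mid 3$. Therefore $t+u'\varepsilon\le c\le\kappa=t+\varepsilon$. So $u'=1$ and $c=\kappa$, and $H=G$.

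*Suppose $u\le q^2$.* Since $q^3\equiv q(q-1)\equiv-1\pmod t$, congruence (4) gives
$$u\equiv-\frac{\kappa}{c},\qquad \frac{q^2}{u}\cdot\frac{q+1}{d}\equiv-c\pmod t. \tag{5}$$
Every divisor of $\kappa$ has least positive residue at most $\kappa/2$ modulo $t$; for $\kappa$ itself the residue is $\varepsilon$. So both left sides in (5) are at least $t-\kappa/2=(q^2-2q+3)/(2d)$. Hence
$$q<\frac{q^2-2q+3}{2d}\le u\le\frac{2q^2(q+1)}{q^2-2q+3}<3q.$$
The outer inequalities hold because $q\ge7$, and $q\ge8$ when $d=3$. As $u$ is a power of $p$, we get $p=2$ and $u=2q$. Then $q^2-2q+3\le12q$, so $q=8$ and $u=16$, and (5) gives $c=7$.

Take $g\in H\cap B$ of order 7. It fixes a point of $\Omega\setminus\{\infty\}$ because $7\nmid 512$. It is not a homology because $7\nmid9$, so this point is unique. Since $16\not\equiv1\pmod7$, the element $g$ commutes with some $z\ne1$ in $H\cap U$. Then $z$ fixes the same point, contradicting the regularity of $U$. ∎

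For any subgroup $H\le G$, let $r$ be its number of orbits on $\Omega$ and $h$ its number of homologies. Let $D_i$ be the number of its elements with exactly $i$ fixed points in $\Omega$. The orbit-counting lemma says that $\sum_{g\in H}(2-\operatorname{fix}_\Omega g)=(2-r)|H|$. That is,
$$2D_0+D_1=(2-r)|H|+(q-1)h+q^3-1. \tag{6}$$
The two terms of the lower bound come from this identity, using two different estimates for $h$.

**Lemma 3.** *If $T\le H<G$, then $H\le N_G(T)$.*

*Proof.* Write $|H|=ent$, where $e=|N_H(T):T|\in\{1,3\}$ and $n=|H:N_H(T)|\equiv1\pmod t$. The $n$ conjugates of $T$ in $H$ give $D_0\ge n(t-1)$.

Any two homologies have a common fixed point, because any two lines meet. Nonidentity elements of $T$ fix no point. So the identity and the homologies of $H$ lie in distinct cosets of $T$, and $h\le en-1$. Now (6) gives
$$2n(t-1)\le en\big((2-r)t+q-1\big)+q^3-q.$$
By Lemma 2, either $e=1$ or $r\ge2$. In both cases $e\big((2-r)t+q-1\big)\le t+q-1$, since $t>2q$. Thus
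$$n(t-q-1)\le q^3-q. \tag{7}$$

Suppose $n>1$. Then $n>t>q(q-1)/d$, so (7) gives $t<(d+1)(q+1)$. For $q\ge7$ this forces $d=3$ and $q\in\{8,11\}$, with $t=19$ and $t=37$ respectively. By (7), the only possibilities are $(q,n)=(8,20),(8,39),(11,38)$. In none of them does $n$ divide $|G|$. Hence $n=1$. ∎

## 5. The lower bound

Lemma 3 will force $M$ subgroups into every cover. We bound the number of further subgroups by counting triangular elements. Put
$$L=(q^3+1)(q+1)/d.$$

**Lemma 4.** *Every subgroup $H\le G$ satisfies $2D_0<(2-r)|H|+L$.*

*Proof.* For $P\in\Omega$, let $h_P$ count the homologies of $H$ fixing $P$. Let $\delta_P$ count the elements of $H$ whose only fixed point in $\Omega$ is $P$. We claim that
$$h_P-\delta_P\le (q+1)/d-1. \tag{8}$$
Summing (8) over $P$ gives $(q+1)h-D_1\le L-q^3-1$, and the lemma then follows from (6).

To prove (8), conjugate so that $P=\infty$, put $Q=H\cap U$, and use the parameters of (2).

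*Case 1: $Q=1$.* Then $\lambda$ is injective on $H\cap B$, so $h_P\le(q+1)/d-1$.

*Case 2: some $z\neq1$ in $Q$ has $a=0$.* Then $z$ has order $p$ and commutes with each homology $g\in H\cap B$. So $(gz)^{q+1}=z$, and $gz$ fixes only $\infty$ in $\Omega$. Hence $h_P\le\delta_P$.

*Case 3: neither of these holds.* Then $Q\ne1$, and the parameter $a$ embeds $Q$ in $(F,+)$, so $Q$ is abelian. By (2), elements of $U$ with parameters $a,a'$ commute only if $\bar aa'=a\overline{a'}$. Conjugation by a homology in $H\cap B$ preserves $Q$ and replaces $a$ by $\lambda a$. Taking $a\ne0$ gives $\lambda=\bar\lambda$. Since $\lambda\bar\lambda=1\ne\lambda$, this means $\lambda=-1$. Thus all the homologies of $H\cap B$ lie in one coset of $Q$, and $h_P\le|Q|\le\delta_P+1$. This gives (8), because $(q+1)/d\ge2$. ∎

**Lemma 5.** *A proper subgroup $H$ of $G$ has fewer than $L/2$ triangular elements.*

*Proof.* If $r\ge2$, this follows from Lemma 4. So let $r=1$, and let $s$ be the number of Singer elements in $H$. The number of triangular elements is $D_0-s$, so by Lemma 4 it suffices to show that $s\ge|H|/2$. Suppose instead that $s<|H|/2$.

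Consider the nontrivial subgroups $A=H\cap T$, where $T$ is a Singer subgroup. Distinct ones meet trivially, and $|A|\ge5$ by (1). Also $N_H(A)=N_H(T)$, so $e=|N_H(A):A|\in\{1,3\}$. The $H$-conjugates of $A$ therefore contain
$$\frac{|H|}{e|A|}\,(|A|-1)\ge\frac{4|H|}{5e}$$
Singer elements. Both $4/5$ and $2\cdot4/15$ exceed $1/2$. So these subgroups $A$ form at most one conjugacy class in $H$, and have $e=3$.

By transitivity, $t$ divides $|H|$. For each prime $\ell\mid t$, a Sylow $\ell$-subgroup of $H$ lies in a Singer subgroup, and hence in one of the subgroups $A$. Therefore $|A|=t$. Since $e=3$, the group $H$ contains the normalizer in $G$ of a Singer subgroup. This contradicts Lemma 2. ∎

**Proof of the lower bound in Theorem B.** Let $X$ be the set of triangular elements $g$ with $g^3\ne1$. We first estimate $|X|$.

The number of triangles is $q^2(q^2-q+1)(q^2-q)/6$. Fix one, and take a basis of vectors representing its vertices. In this basis $\mathrm{SU}_3(q)$ has $(q+1)^2$ diagonal matrices, of which $3(q+1)-2d$ have a repeated diagonal entry. The others give $(q+1)(q-2)/d+2$ elements of $G$ whose fixed points are exactly the three vertices. At most two of these have order 3, since such an element is represented by a scalar multiple of $\operatorname{diag}(1,\omega,\omega^2)$ with $\omega$ of order 3. Hence
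$$|X|\ge\frac{q^3(q-1)(q^2-q+1)}{6}\cdot\frac{(q+1)(q-2)}{d}
=\frac L2\cdot\frac{q^3(q-1)(q-2)}{3(q+1)}
>\frac L2\cdot\frac{q^3(q-4)}{3}.$$

Now take any cover of $G$ by proper subgroups. For each Singer subgroup $T$, some member $H_T$ contains a generator of $T$. Lemma 3 gives $T\le H_T\le N_G(T)$, so these $M$ members are distinct by Lemma 1(c).

No $H_T$ meets $X$. Indeed, if $g\in N_G(T)$ fixes a point, then so does $g^3\in T$, and hence $g^3=1$. The remaining members must therefore cover $X$. By Lemma 5 there are more than $q^3(q-4)/3$ of them. Thus
$$\sigma(G)>M+\frac{q^3(q-4)}{3}.$$
This completes the proof of Theorem B, and with it Theorem A. ∎
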